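\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, enumerate}
\usepackage{fullpage}
\usepackage[linktoc=page, colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\Pr}[1]{\mathbb{P} \left\{ #1 \right\}}

\def \C {\mathbb{C}}
\def \R {\mathbb{R}}
\def \BB {\mathcal{B}}
\def \EE {\mathcal{E}}
\def \NN {\mathcal{N}}
\def \e {\varepsilon}
\def \HS {\mathrm{HS}}
\def \tran {\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[]{A short proof of no-gaps delocalization for general random matrices}
\author{Claude}
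\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Rudelson and Vershynin that, with high probability,
  no eigenvector of a random matrix is very small on a large set of coordinates.
  The entries may be discrete, and transposed entries may depend on each other arbitrarily.
  The proof uses no information about the arithmetic structure of vectors or subspaces.
  It gives somewhat better bounds than the original one, and it does not require identically distributed entries.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unit eigenvectors of a large random matrix are expected to resemble points chosen at random from the sphere.
One feature of such a point is that none of its coordinates is large. For eigenvectors this was proved
by Erd\H{o}s, Schlein and Yau \cite{ESY} in the Wigner case, and by Rudelson and Vershynin \cite{RVsup}
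in the case of independent entries. This paper is about a second feature: a random point of the sphere
cannot have many very small coordinates.

\subsection{No-gaps delocalization}

Rudelson and Vershynin \cite{RV} showed for a broad class of $n \times n$ random matrices that
any $\e n$ coordinates of any unit eigenvector have Euclidean norm at least a power of $\e$.
They named this property {\em no-gaps delocalization}. See \cite{ERS, R} for its role in spectral graph theory.

For entries with bounded densities, the proof in \cite{RV} is fairly direct; it is also presented in the lecture notes \cite{R}.
The proof for general entries, such as random signs, is much longer. It shows that the kernel of a complex random matrix
has no arithmetic structure, as measured by the least common denominator. For this, the sphere is divided into level sets of
the least common denominator and of the correlation between real and imaginary parts, and a special net is built for each level set.
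Luh and O'Rourke \cite{LO} and Lytova and Tikhomirov \cite{LT} later found sharper bounds for matrices with
independent subgaussian entries. These papers use least common denominators too.

Our purpose is to show that the theorem needs none of this arithmetic. Beyond linear algebra and elementary probability,
the proof for general entries uses only the Gaussian concentration inequality.
We work with the dependence model of \cite{RV}, which includes symmetric matrices, skew-symmetric matrices and
matrices with independent entries.

\begin{assumption}[Dependence between the entries] \label{A}
  The $n \times n$ random matrix $A$ has a deterministic imaginary part.
  Each entry $A_{ij}$ is independent of the family of all entries in positions other than $(i,j)$ and $(j,i)$.
\end{assumption}

Matrices with independent real and imaginary parts are covered by conditioning on the latter.
In place of moment assumptions, we work on the {\em boundedness event}
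$$
\BB_{A,M} := \left\{ \|A\| \le M \sqrt{n} \right\}, \qquad M \ge 1.
$$

\subsection{Main results}

We prove both main theorems of \cite{RV}. The first concerns entries with densities.

\begin{assumption}[Continuous distributions] \label{A: continuous}
  The real part of each off-diagonal entry of $A$ has a density bounded by $K \ge 1$.
\end{assumption}

\begin{theorem}[Delocalization: continuous distributions] \label{thm: continuous}
  Suppose that Assumptions~\ref{A} and \ref{A: continuous} hold and that $\mathbb{P}(\BB_{A,M}) \ge 1/2$.
  Let $\e \in [6/n,1]$ and $s>0$. Given $\BB_{A,M}$, with conditional probability at least $1-(Cs)^{\e n}$ we have
  \begin{equation} \label{eq: no gaps}
  \|v_I\|_2 \ge (\e s)^4 \|v\|_2
  \quad \text{for all eigenvectors $v$ of $A$ and all $I \subset [n]$ with $|I| \ge \e n$.}
  \end{equation}
  The constant $C$ depends only on $K$ and $M$.
\end{theorem}

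The second theorem, which allows discrete entries, is the principal one.

\begin{assumption}[General distributions] \label{A: general}
  There are $K, p > 0$ such that the real part $\xi$ of each off-diagonal entry of $A$ satisfies
  \begin{equation} \label{eq: xi}
  \sup_{u \in \R} \Pr{|\xi-u| \le 1} \le 1-p, \qquad \Pr{|\xi| > K} \le p/2.
  \end{equation}
\end{assumption}

\begin{theorem}[Delocalization: general distributions] \label{thm: general}
  Suppose that Assumptions~\ref{A} and \ref{A: general} hold and that $\mathbb{P}(\BB_{A,M}) \ge 1/2$.
  Let $\e \in [1/n,1]$ and
  $$
  s \ge \e^{-1} n^{-1/4} + e^{-c/\e}.
  $$
  Given $\BB_{A,M}$, the event \eqref{eq: no gaps} has conditional probability at least $1-(Cs)^{\e n}$.
  The constants $C, c>0$ depend only on $p$, $K$ and $M$.
\end{theorem}

\begin{remark}[Comparison with the original statements]
  Theorem~1.5 of \cite{RV} assumes identically distributed real parts and
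  $s \ge c_1 \e^{-7/6} n^{-1/6} + e^{-c_2/\sqrt{\e}}$, and it has $(\e s)^6$ in place of $(\e s)^4$.
  It has content only for $\e, s \le 1$, and there
  $$
  \e^{-1} n^{-1/4} \le \e^{-7/6} n^{-1/6}, \qquad e^{-c/\e} \le e^{-c/\sqrt{\e}}, \qquad (\e s)^4 \ge (\e s)^6.
  $$
  So it follows from Theorem~\ref{thm: general}, with $c_1 = 1$ and $c_2 = c$.
  In the same way, Theorem~\ref{thm: continuous} contains Theorem~1.3 of \cite{RV}, which is stated
  for $\e \in (8/n,1/2)$ with exponent $6$.
\end{remark}

\section{Outline of the argument} \label{s: outline}

\subsection{Reduction to invertibility}

The opening moves are those of \cite[Sections 4 and 5.2]{RV}.
If an eigenvector with eigenvalue $\lambda$ is small on a set $I$ of $m \approx \e n$ coordinates, then the rest of it
is almost annihilated by the columns of $A-\lambda$ outside $I$. These columns form an $n \times (n-m)$ matrix.
There are about $(e/\e)^m$ sets $I$, so we must rule out such an approximate null vector
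with a failure probability of the form $(Ct)^m$, where $t \ll \e$.

Set aside most of the rows indexed by $I$. They form a matrix $G$ with independent entries,
and $G$ is independent of the matrix $B$ formed by the other rows.
If the number of small singular values of $B$ is a small fraction of $m$, then the approximate null vectors of $B$ have a small net.
A point of this net is almost annihilated by $G$ only if it is almost annihilated by each row. Hence a
one-dimensional small ball bound, raised to a power close to $m$, gives the probability we need.

\subsection{Counting small singular values}

It remains to show that $B$ has few small singular values, and here we leave the route of \cite{RV}.
That paper uses the negative second moment identity, which yields the same failure probability
as for the distance from {\em one} column to the span of the others.
If we know only that this span has codimension $\ell \asymp m$, the best available bound is $e^{-c\ell}$,
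which is far larger than $\e^m$. Sections 7--12 of \cite{RV} are devoted to improving it.

We observe that no improvement is necessary. If $B$ has $2\ell$ small singular values, a greedy choice
produces $\ell$ columns, each close to the span of the columns that remain after it is removed.
When they are exposed in reverse order, the $\ell$ probabilities multiply. The crude bound $e^{-c\ell}$ thus becomes
$(Cne^{-c\ell})^\ell$, which is negligible. Since only the codimension of a subspace matters now,
complex values of $\lambda$ cause no extra work.

Bounds that are exponential in the square of the number of small singular values go back to Szarek \cite{Sz} for Gaussian matrices.
The closest precedent for Lemma~\ref{lem: overcrowding} below is due to Nguyen \cite{N}, who proved the bound $n^k e^{-ck^2}$
for deterministic shifts of i.i.d.\ and symmetric matrices with bounded real entries, also by passing to
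many small distances at once. Some of the sharper estimates in \cite{N} use no-gaps delocalization
as an input; we go in the opposite direction. In place of the restricted invertibility theorems used in \cite{N},
we choose the columns by pivoting, as in numerical linear algebra \cite{BG}.
Exposing a row together with the matching column is a familiar device for symmetric matrices \cite{CTV}.

\subsection{Organization of the argument}

Section~\ref{s: notation} fixes notation and Section~\ref{s: reduction} reduces delocalization to invertibility.
Section~\ref{s: invertibility} is the core of the proof: it derives invertibility from two small ball estimates.
We verify them for continuous distributions in Section~\ref{s: continuous}, and for general distributions
in Sections~\ref{s: SBP} and \ref{s: general}. The proof of Theorem~\ref{thm: general} does not use Section~\ref{s: continuous}.

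\section{Notation and preliminaries} \label{s: notation}

Positive constants $C, c, c_1, \ldots$ depend at most on $p$, $K$ and $M$, and may change from line to line.
We write $A_{P \times Q}$ for the submatrix with rows in $P$ and columns in $Q$, and $A_Q$ for $A_{[n] \times Q}$.
The restriction of a vector $x$ to $Q$ is $x_Q$, and we identify $\C^Q$ with $\C^{|Q|}$.
The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. Dimensions of complex subspaces are taken over $\C$.

Assumption~\ref{A} is used through the following consequence.

\begin{lemma}[Independent blocks] \label{lem: blocks}
  Let $P, Q \subset [n]$ be disjoint. Then $A_{P \times Q}$ has independent entries, and it is independent of the
  family of entries outside $(P \times Q) \cup (Q \times P)$.
\end{lemma}

\begin{proof}
By Assumption~\ref{A}, each entry in $P \times Q$ is independent of the family of all other entries outside $Q \times P$.
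Factor these entries out of the joint law one at a time.
\end{proof}

We also need the usual volume comparison. For $r \in (0,1]$, a subset $\NN$ of the unit ball of $\C^k$
whose points are at mutual distances at least $r$ satisfies
\begin{equation} \label{eq: volume}
|\NN| \le (3/r)^{2k}.
\end{equation}
Taking a maximal separated subset, we see that every subset of the ball contains an $r$-net of itself of at most this size.

\section{Reduction of delocalization to invertibility} \label{s: reduction}

For a subset $\Sigma$ of the unit ball of $\C^{n-m}$ and for $t>0$, define
$$
\Pi(\Sigma,t) := \sup_{\lambda \in \C} \; \max_{|I| = m} \;
\Pr{ \inf_{x \in \Sigma} \|(A-\lambda)_{I^c}\, x\|_2 < t^4 \sqrt{n} \text{ and } \BB_{A,M} }.
$$
The following is a variant of \cite[Proposition 4.1]{RV}.

\begin{proposition}[Reduction to invertibility] \label{prop: reduction}
  Let $\e \in [1/n,1]$ and $s \in (0,1)$, and put
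  \begin{equation} \label{eq: m t}
  m = \lceil \e n \rceil, \qquad t = (3M)^{1/4} \e s.
  \end{equation}
  Suppose that $\Pi(\Sigma,t) \le (C_0 t)^{m+8}$. Let $\EE$ be the event that
  $\|v_I\|_2 < (\e s)^4$ and $v_{I^c} \in \Sigma$ for some unit eigenvector $v$ of $A$ and some set $I$ of size $m$.
  Then $\mathbb{P}(\EE \cap \BB_{A,M}) \le (Cs)^m$, where $C = C(C_0,M)$.
\end{proposition}

\begin{proof}
Let $\delta = (\e s)^4 = t^4/(3M)$. The disc $\{|z| \le M\sqrt{n}\}$ has a $(\delta M \sqrt{n})$-net of size at most $(3/\delta)^2$.
Assume that $\EE \cap \BB_{A,M}$ occurs and that $Av = \lambda v$. Then $\lambda$ lies in the disc; let $\lambda_0$ be the nearest point of the net.
Since $(A-\lambda)_{I^c} v_{I^c} = -(A-\lambda)_I v_I$, we have
$$
\|(A-\lambda_0)_{I^c} v_{I^c}\|_2 \le 2M\sqrt{n} \, \|v_I\|_2 + |\lambda-\lambda_0| < 3M\delta\sqrt{n} = t^4 \sqrt{n}.
$$
Summing over the $\binom{n}{m} \le (e/\e)^m$ sets $I$ and over $\lambda_0$, we obtain
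\[
\mathbb{P}(\EE \cap \BB_{A,M}) \le (e/\e)^m \cdot (9M)^2 t^{-8} \cdot (C_0 t)^{m+8} \le (Cs)^m. \qedhere
\]
\end{proof}

\begin{remark}[Standing simplifications] \label{rem: simplifications}
  In proving Theorems~\ref{thm: continuous} and \ref{thm: general} we may assume that $s$ is smaller than any given constant,
  since otherwise a large $C$ makes them trivial. Then $t \le \e \le m/n$ in \eqref{eq: m t}, and $(Cs)^m \le (Cs)^{\e n}$.
  It is enough to consider sets $I$ of size exactly $m$, and we may assume $m<n$.
  Finally, conditioning on $\BB_{A,M}$ costs a factor of at most $2$. This and any other constant factor can be absorbed into $C$,
  because $\e n \ge 1$.
\end{remark}

\section{Invertibility via two small ball estimates} \label{s: invertibility}

In this section $A$ is any matrix that satisfies Assumption~\ref{A}.

\begin{proposition}[Invertibility via small ball estimates] \label{prop: core}
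  Let $40 \le m < n$ and $0 < t \le m/n$, and put $\ell = \lfloor m/40 \rfloor$ and $\theta = M t^{3/2}$.
  Let $\Sigma$ be a subset of the unit ball of $\C^{n-m}$. Suppose that $q \ge 0$ and $L \ge 1$ have the following properties.
  \begin{enumerate}[\rm (a)]
    \item For all $j \in [n]$, all $P \subset [n] \setminus \{j\}$ and all fixed subspaces $H \subset \C^P$ of codimension at least $\ell$,
    $$
    \Pr{ \dist(A_{P \times \{j\}}, H) \le 80\, t \sqrt{\ell} } \le q.
    $$
    \item For all $I \subset [n]$ of size $m$, all $i \in I$ and all $x \in \Sigma$,
    $$
    \E \exp \big( - |(A_{I^c}\, x)_i|^2 / 2\theta^2 \big) \le L\theta.
    $$
  \end{enumerate}
  Then
  $$
  \Pi(\Sigma,t) \le (nq)^\ell + (3e^8 LM)^m \, t^{m+8}.
  $$
\end{proposition}

\subsection{Decomposition of the matrix}

Fix $\lambda \in \C$ and a set $I$ of size $m$. We record that
\begin{equation} \label{eq: tn}
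tn \le m \le 80\,\ell.
\end{equation}
Let $S = I^c$, and let $R$ consist of $S$ and of any $\ell$ elements of $I$. The rows of $(A-\lambda)_{I^c}$ split into the two matrices
$$
B = (A-\lambda)_{R \times S} \qquad \text{and} \qquad G = A_{R^c \times S}.
$$
Thus $B$ has $\ell$ more rows than columns, and $G$ has $m-\ell$ rows.
By Lemma~\ref{lem: blocks}, $G$ has independent entries and is independent of $B$.
Let $E \subset \C^S$ be the span of the right singular vectors of $B$ whose singular values are at most $t^2 \sqrt{n}$.

\subsection{$B$ has few small singular values}

\begin{lemma}[Number of small singular values] \label{lem: overcrowding}
  If {\rm (a)} holds, then $\Pr{\dim E \ge 2\ell} \le (nq)^\ell$.
\end{lemma}

\begin{proof}
Consider a sequence of distinct indices $j_1, \ldots, j_\ell \in S$, and write $J_r = \{j_1,\ldots,j_r\}$, $J_0 = \emptyset$.
Let $B^{(r)}$ be the matrix $B$ with the rows and the columns indexed by $J_r$ deleted. It still has $\ell$ more rows than columns,
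so its column span $H_r \subset \C^{R \setminus J_r}$ has codimension at least $\ell$. Define
$$
X_r = A_{(R \setminus J_r) \times \{j_r\}}, \qquad
\EE_r = \big\{ \dist(X_r, H_r) \le 80\, t \sqrt{\ell} \big\}.
$$
By Lemma~\ref{lem: blocks}, $X_r$ is independent of $B^{(r)}$, so (a) gives $\mathbb{P}(\EE_r \mid B^{(r)}) \le q$.
The events $\EE_{r+1}, \ldots, \EE_\ell$ are determined by $B^{(r)}$. Hence
$\mathbb{P}(\EE_1 \cap \cdots \cap \EE_\ell) \le q^\ell$ for each fixed sequence.
There are at most $n^\ell$ sequences, so it suffices to show that if $\dim E \ge 2\ell$, then all the events $\EE_r$ occur for one of them.

Suppose that $j_1, \ldots, j_{r-1}$ have been chosen, where $r \le \ell$. The vectors of $E$ that vanish on $J_{r-1}$
form a subspace of dimension at least $\ell$. Let $\mathsf{P}$ be the orthogonal projection onto it, and let $e_j$ be the coordinate vectors.
Since $\sum_{j \in S} \|\mathsf{P} e_j\|_2^2 \ge \ell$, there is an index $j_r$ with $\|\mathsf{P} e_{j_r}\|_2^2 \ge \ell/n$,
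and necessarily $j_r \notin J_{r-1}$. The unit vector $x = \mathsf{P} e_{j_r} / \|\mathsf{P} e_{j_r}\|_2$ lies in $E$ and satisfies
$$
x_{J_{r-1}} = 0, \qquad x_{j_r} = \|\mathsf{P} e_{j_r}\|_2 \ge \sqrt{\ell/n}, \qquad \|Bx\|_2 \le t^2 \sqrt{n}.
$$
The restriction of $Bx$ to $R \setminus J_r$ belongs to $x_{j_r} X_r + H_r$. Therefore, by \eqref{eq: tn},
$$
\dist(X_r, H_r) \le \frac{\|Bx\|_2}{x_{j_r}} \le \frac{t^2 n}{\sqrt{\ell}} \le 80\, t \sqrt{\ell}.
$$
So $\EE_r$ occurs, and the construction continues until $r = \ell$.
\end{proof}

\subsection{$G$ is bounded below on the approximate null vectors of $B$}

\begin{proof}[Proof of Proposition~\ref{prop: core}]
Condition on a realization of $B$ with $\dim E < 2\ell$. By Lemma~\ref{lem: overcrowding}, the other realizations
account for the term $(nq)^\ell$. The set
$$
T = \big\{ x \in \Sigma : \; \|Bx\|_2 \le t^4 \sqrt{n} \big\}
$$
is now fixed. By the definition of $E$ we have $\|Bx\|_2 \ge t^2 \sqrt{n} \, \dist(x,E)$, so every point of $T$ is within $t^2$ of $E$.
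Let $\NN$ be a maximal subset of $T$ with mutual distances at least $3t^2$. The projections of its points onto $E$ have
mutual distances at least $t^2$. Thus \eqref{eq: volume} gives $|\NN| \le (3/t^2)^{4\ell}$.

Suppose that $\BB_{A,M}$ holds and $\|(A-\lambda)_{I^c}\, x\|_2 < t^4 \sqrt{n}$ for some $x \in \Sigma$.
Then $x \in T$, $\|Gx\|_2 \le t^4 \sqrt{n}$ and $\|G\| \le M\sqrt{n}$. The point $y \in \NN$ nearest to $x$ satisfies
$$
\|Gy\|_2 \le t^4 \sqrt{n} + 3t^2 M \sqrt{n} \le 4M t^2 \sqrt{n} \le 4\theta \sqrt{m},
$$
where the last step uses \eqref{eq: tn}. For each fixed $y \in \NN$, Markov's inequality, independence of the rows of $G$ and (b) yield
$$
\Pr{\|Gy\|_2 \le 4\theta\sqrt{m}} \le e^{8m} \, \E \exp\big( -\|Gy\|_2^2 / 2\theta^2 \big) \le e^{8m} (L\theta)^{m-\ell}.
$$
The sum of these probabilities over $\NN$ is at most
$$
(3/t^2)^{4\ell} \, e^{8m} \, (LM t^{3/2})^{m-\ell} \le (3e^8 LM)^m \, t^{(3m-19\ell)/2}.
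$$
Since $t \le 1$ and $(3m-19\ell)/2 \ge 5m/4 \ge m+8$, the proposition follows.
\end{proof}

\section{Invertibility for continuous distributions} \label{s: continuous}

\begin{theorem}[Invertibility: continuous distributions] \label{thm: invertibility continuous}
  Suppose that Assumptions~\ref{A} and \ref{A: continuous} hold. Let $6 \le m < n$ and
  $\Sigma = \{x \in \C^{n-m} : 1/2 \le \|x\|_2 \le 1\}$. Then $\Pi(\Sigma,t) \le (Ct)^{m+8}$ for $0 < t \le m/n$.
\end{theorem}

If $v$ is a unit vector and $\|v_I\|_2 \le 1/2$, then $v_{I^c} \in \Sigma$. So Theorem~\ref{thm: continuous} follows at once
from this result, Proposition~\ref{prop: reduction} and Remark~\ref{rem: simplifications}.

\subsection{Distances to fixed subspaces}

A rough bound is enough here. The passage from real to complex volume in its proof follows \cite[Lemma 5.3]{RV}.

\begin{lemma}[Distance to a subspace] \label{lem: distance continuous}
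  Let $N \le n$. Let $X \in \C^N$ have a fixed imaginary part, and let the coordinates of $\re X$ be independent with densities bounded by $K$.
  If $H \subset \C^N$ has codimension at least $d \ge 1$, then
  $$
  \Pr{\dist(X,H) \le r} \le \big( 10 K r \sqrt{n} / d \big)^d, \qquad r > 0.
  $$
\end{lemma}

\begin{proof}
Take a $d \times N$ matrix $U$ that has orthonormal rows and vanishes on $H$, so that $\|UX\|_2 \le \dist(X,H)$.
By the Cauchy--Binet formula, some set $Q$ of $d$ columns satisfies
$|\det U_Q|^{-2} \le \binom{N}{d} \le (en/d)^d$. Condition on the coordinates of $X$ outside $Q$.
Then $\|UX\|_2 \le r$ means that $\re X_Q$ lies in $D = \{ z \in \R^d : \|U_Q z - u\|_2 \le r \}$, for a fixed $u \in \C^d$.
The map $U_Q$ multiplies volumes in $\C^d$ by $|\det U_Q|^2$, and it sends $D + iD$ into the ball of radius $2r$ around $(1+i)u$. Hence
$$
\operatorname{vol}(D)^2 \le \Big(\frac{en}{d}\Big)^d \, \frac{\pi^d (2r)^{2d}}{d!} \le \Big( \frac{10\, r \sqrt{n}}{d} \Big)^{2d}.
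$$
It remains to note that $\Pr{\re X_Q \in D} \le K^d \operatorname{vol}(D)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: invertibility continuous}}

We use a standard one-dimensional fact \cite[Theorem 1]{BC}: if $\xi_j$ are independent real random variables
with densities bounded by $K$, and $w \ne 0$ is a real vector, then $\sum_j w_j \xi_j$ has a density bounded by $\sqrt{e} K / \|w\|_2$.
We may assume that $t$ is smaller than a suitable constant. Let $m_0 \ge 40$ be a large absolute constant.

\smallskip

{\em Case 1: $m \ge m_0$.} We apply Proposition~\ref{prop: core}. For $x \in \Sigma$, one of $\re x$ and $\im x$ has norm at least $1/4$.
So the real or the imaginary part of $(A_{I^c}\, x)_i$ has a density bounded by $7K$, and (b) holds with $L = 7K\sqrt{2\pi}$.
By Lemma~\ref{lem: distance continuous} and \eqref{eq: tn}, property (a) holds with
$q = (800 K t \sqrt{n/\ell})^\ell \le (C\sqrt{t})^\ell$.
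Since $n \le 80^\ell/t$ and $t$ is small, we get $nq \le t^{\ell/4-1}$. For $m_0$ large enough this gives $(nq)^\ell \le t^{m+8}$, as required.

\smallskip

{\em Case 2: $6 \le m < m_0$.} Now a single column suffices. Suppose that $x \in \Sigma$ and $\|(A-\lambda)_{I^c}\, x\|_2 < t^4 \sqrt{n}$.
Choose $j \in I^c$ with $|x_j| \ge 1/(2\sqrt{n})$, and delete row $j$ of $(A-\lambda)_{I^c}$.
In the resulting matrix, column $j$ is within $2t^4 n$ of the span of the other columns.
For fixed $j$ this span has codimension at least $m$, and it is independent of column $j$ by Lemma~\ref{lem: blocks}.
Lemma~\ref{lem: distance continuous}, a union bound over $j$ and the inequality $n \le m_0/t$ give
$$
\Pi(\Sigma,t) \le n \big( 20 K t^4 n^{3/2}/m \big)^m \le C t^{5m/2-1} \le C t^{m+8},
$$
because $m \ge 6$. \qed

\section{Small ball probabilities for general distributions} \label{s: SBP}

Throughout this section, $X \in \C^N$ has a fixed imaginary part, and $\xi = \re X$ has independent coordinates that satisfy \eqref{eq: xi}.
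We need two estimates for $X$. Both are of a known kind: compare Lemma~\ref{lem: linear image} with
\cite[Proposition 5.1]{TV} and \cite[Section 2]{FP}, and Lemma~\ref{lem: sums} with the Kolmogorov--Rogozin inequality.
We derive them from a single bound, obtained by Esseen's method of characteristic functions \cite{Esseen}.

Define the $1$-Lipschitz function
$$
\psi(z) = \max\big( 0, \, \min(|z|, \, 1/K - |z|) \big), \qquad z \in \R.
$$
It never exceeds $|z|$, equals $|z|$ for $|z| \le 1/(2K)$, and vanishes for $|z| \ge 1/K$.

\begin{lemma}[Fourier bound] \label{lem: Fourier}
  Let $V$ be a real $k \times N$ matrix, let $u \in \R^k$, and let $g$ be a standard Gaussian vector in $\R^k$. Then
  $$
  \E \exp\big( -\|V\xi + u\|_2^2/2 \big) \le \E \exp\big( - p F(g)^2 / 32 \big),
  \quad \text{where} \quad F(g) = \Big( \sum_{j=1}^N \psi\big( (V^\tran g)_j \big)^2 \Big)^{1/2}.
  $$
\end{lemma}

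\begin{proof}
Let $\phi_j(z) = \E e^{iz\xi_j}$, and let $\xi_j'$ be an independent copy of $\xi_j$.
By \eqref{eq: xi}, we have $|\xi_j'| \le K$ with probability at least $1/2$. Given $\xi_j'$, we have both
$|\xi_j - \xi_j'| > 1$ and $|\xi_j| \le K$ with probability at least $p/2$. So $\Pr{1 < |\xi_j - \xi_j'| \le 2K} \ge p/4$.
As $1 - \cos y \ge y^2/4$ for $|y| \le 2$, it follows that
$$
1 - |\phi_j(z)|^2 = \E \big[ 1 - \cos (z(\xi_j - \xi_j')) \big] \ge p z^2/16 \qquad \text{for } |z| \le 1/K.
$$
Thus $|\phi_j(z)| \le \exp(-p \psi(z)^2/32)$ for all real $z$.
Now write $e^{-\|y\|_2^2/2} = \E_g e^{i \langle g, y \rangle}$ with $y = V\xi+u$, and take the expectation over $\xi$ first.
This bounds the left side of the lemma by $\E_g \prod_j |\phi_j((V^\tran g)_j)|$, and the claim follows.
\end{proof}

\begin{lemma}[Small ball probabilities for linear images] \label{lem: linear image}
  Let $W$ be a complex matrix with $N$ columns such that $\|W\| \le 1$ and $\|W\|_{\HS}^2 \ge d$. Then
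  $$
  \Pr{\|WX\|_2 \le c\sqrt{d}} \le C e^{-cd},
  $$
  where $C$ and $c$ depend only on $p$ and $K$.
\end{lemma}

\begin{proof}
We may assume that $d$ is large. Stack $\re W$ on top of $\im W$ to form a real matrix $V$. Then $\|V\| \le 1$, $\|V\|_{\HS}^2 \ge d$,
and $\|WX\|_2 = \|V\xi + u\|_2$ for a fixed $u$.
The variables $(V^\tran g)_j$ are centered Gaussian, and their variances $\sigma_j^2 \le 1$ add up to at least $d$. So, for a standard Gaussian variable $\gamma$,
$$
\E F(g)^2 \ge \sum_j \sigma_j^2 \, \E \big[ \gamma^2 \mathbf{1}_{\{|\gamma| \le 1/(2K)\}} \big] \ge c_1 d.
$$
The function $F$ is $1$-Lipschitz, so the Gaussian concentration inequality \cite[Theorem 5.6]{BLM} states that
$\Pr{|F - \E F| \ge r} \le 2e^{-r^2/2}$ for all $r>0$. In particular $F$ has variance at most $4$, whence $(\E F)^2 \ge c_1 d/2$.
Taking $r = \E F/2$, we get $\Pr{F^2 \le c_1 d/8} \le 2e^{-c_1 d/16}$.
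Lemma~\ref{lem: Fourier} now gives $\E \exp(-\|WX\|_2^2/2) \le 3e^{-c_2 d}$, and Markov's inequality yields
$\Pr{\|WX\|_2^2 \le c_2 d} \le 3e^{-c_2 d/2}$.
\end{proof}

For $a \in (0,1)$, we call a complex vector $x$ {\em $a$-spread} if $\|x\|_2 \le 1$ and there is a set of coordinates $Q$ such that
\begin{equation} \label{eq: spread}
\|x_Q\|_\infty \le 1/\sqrt{an} \qquad \text{and} \qquad \|x_Q\|_2 \ge a.
\end{equation}
Here $n$ is always the size of $A$, whatever the length of $x$.

\begin{lemma}[Small ball probabilities for sums] \label{lem: sums}
  If $x \in \C^N$ is $a$-spread and $\theta \ge n^{-3/8}$, then
  $$
  \E \exp \Big( - \Big| \sum_j x_j X_j \Big|^2 \Big/ 2\theta^2 \Big) \le L\theta, \qquad \text{where } L = L(a,p,K).
  $$
\end{lemma}

\begin{proof}
Let $Q$ be as in \eqref{eq: spread}. Multiplying $x$ by $i$ if necessary, we may assume that $w = \re x$ satisfies $\|w_Q\|_2 \ge a/2$.
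Keep only the real part of the sum, which is $\langle w, \xi \rangle$ plus a constant, and apply Lemma~\ref{lem: Fourier}
with $k=1$ and $V = w^\tran/\theta$. If $|g| \le \theta\sqrt{an}/(2K)$, then $\psi(g w_j/\theta) = |g w_j|/\theta$ for all $j \in Q$,
and so $F(g) \ge a|g|/(2\theta)$. Therefore the expectation in question is at most
$$
\E \exp\Big( -\frac{p a^2 g^2}{128\, \theta^2} \Big) + \Pr{|g| > \frac{\theta\sqrt{an}}{2K}}
\le \frac{L}{2} \, \theta + \frac{L}{2} \, (\theta\sqrt{n})^{-3} \le L\theta.
$$
Here we used that $g$ has a bounded density and a finite third moment, and then that $\theta^4 \ge n^{-3/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm: general} for general distributions} \label{s: general}

In this section Assumptions~\ref{A} and \ref{A: general} are in force.

\subsection{Eigenvectors are incompressible}

To use Lemma~\ref{lem: sums}, we must know that eigenvectors are not concentrated on a few coordinates.
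This follows from the usual covering argument for almost sparse vectors \cite{LPRT, RVsquare}.

\begin{lemma}[Incompressibility] \label{lem: incompressible}
  There is $a = a(p,K,M) \in (0,1/4)$ such that the following event has probability at most $Ce^{-cn}$:
  $\BB_{A,M}$ holds, and $\|v_{J^c}\|_2 \le 2a$ for some unit eigenvector $v$ of $A$ and some set $J$ with $|J| \le an$.
\end{lemma}

\begin{proof}
For each nonempty $J$ with $|J| \le an$, fix an $a$-net of the shell $\{y \in \C^J : 1/2 \le \|y\|_2 \le 1\}$ as in \eqref{eq: volume}.
There are at most $(e/a)^{an} (3/a)^{2an}$ pairs $(J,y)$ with $y$ in the net for $J$.
On the event in the lemma, $v_J$ lies in the shell, and the equation $Av = \lambda v$ gives
$$
\|A_{J^c \times J}\, v_J\|_2 = \|(A-\lambda)_{J^c \times J^c}\, v_{J^c}\|_2 \le 4aM\sqrt{n}.
$$
Hence $\|A_{J^c \times J}\, y\|_2 \le 5aM\sqrt{n}$ for one of the pairs.

For a fixed pair, write $A_{J^c \times J}\, y = WX$, where $X$ lists the entries of $A_{J^c \times J}$. These are independent by Lemma~\ref{lem: blocks}.
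The matrix $W$ has $|J^c| \ge n/2$ rows with disjoint supports, each of norm $\|y\|_2$. So $\|W\| \le 1$ and $\|W\|_{\HS}^2 \ge n/8$.
For small $a$, Lemma~\ref{lem: linear image} shows that $\Pr{\|WX\|_2 \le 5aM\sqrt{n}} \le Ce^{-c_1 n}$, where $C$ and $c_1$ do not depend on $a$.
Finally, take $a$ so small that also $(9e/a^3)^a \le e^{c_1/2}$, and sum over the pairs.
\end{proof}

We fix this value of $a$ from now on.

\subsection{Invertibility on spread vectors}

\begin{theorem}[Invertibility: general distributions] \label{thm: invertibility general}
  Let $m<n$, and let $\Sigma$ be the set of $a$-spread vectors in $\C^{n-m}$. Then
  $\Pi(\Sigma,t) \le (Ct)^{m+8}$ for $n^{-1/4} \le t \le m/n$.
\end{theorem}

\begin{proof}
We may assume that $t$ is smaller than a suitable constant. Then $n \ge t^{-4}$ is large and $m \ge n^{3/4} \ge 40$,
so we can use Proposition~\ref{prop: core}. The vectors of entries that appear in its hypotheses have independent coordinates by Lemma~\ref{lem: blocks}.
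Since $\theta = Mt^{3/2} \ge n^{-3/8}$, property (b) holds with a constant $L$ by Lemma~\ref{lem: sums}.
Since $t$ is small, property (a) holds with $q = Ce^{-c\ell}$ by Lemma~\ref{lem: linear image},
applied to the orthogonal projection onto $H^\perp$ with $d = \ell$. As $\ell \ge n^{3/4}/80$ and $n$ is large,
$$
(nq)^\ell \le \exp(-c_1 n^{3/2}) \le n^{-n} \le t^{4n} \le t^{m+8}.
$$
Proposition~\ref{prop: core} now gives the result.
\end{proof}

\subsection{Deduction of Theorem~\ref{thm: general}}

Let $c$ in the statement of the theorem be the constant from Lemma~\ref{lem: incompressible}, and define $m$ and $t$ by \eqref{eq: m t}.
By Remark~\ref{rem: simplifications} we may assume that $t \le m/n$ and $(\e s)^4 \le a$. The hypothesis on $s$ gives
$t \ge n^{-1/4}$ and $e^{-cn} \le s^{\e n}$.

Suppose that $\BB_{A,M}$ holds and the event in Lemma~\ref{lem: incompressible} does not.
Let $v$ be a unit eigenvector with $\|v_I\|_2 < (\e s)^4$ for some $I$ of size $m$.
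The set $J = \{j : |v_j| > 1/\sqrt{an}\}$ has at most $an$ elements, so
$$
\|v_{J^c \setminus I}\|_2 \ge \|v_{J^c}\|_2 - \|v_I\|_2 \ge 2a - a = a.
$$
Thus $v_{I^c}$ is $a$-spread. By Theorem~\ref{thm: invertibility general} and Proposition~\ref{prop: reduction},
this situation has probability at most $(Cs)^{\e n}$. Altogether,
$$
\Pr{ \text{\eqref{eq: no gaps} fails and $\BB_{A,M}$ holds} } \le (Cs)^{\e n} + Ce^{-cn} \le (C's)^{\e n}.
$$
Dividing by $\mathbb{P}(\BB_{A,M}) \ge 1/2$ completes the proof. \qed

\end{document}
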